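# The external order of a matroid: one forbidden sublattice and two excluded minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie characterized the external orders of ordered matroids as the finite lattices that are meet-distributive, are supersolvable, and have increasing submodular covering rank. We show that meet-distributivity can be deleted from this list. Alternatively, it can be weakened to lower semimodularity while supersolvability is replaced by the exclusion of a single eleven-element sublattice. The main step is an excluded-minor theorem: a convex geometry whose independent sets form a matroid comes from a total order unless it has one of two obstructions, supported on $U_{2,4}$ and $M(K_4)$. We determine the matroids on which no obstruction can occur. We also solve Gillespie's problem of classifying the convex representable ordered matroids.

## 1. Introduction

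All ground sets and lattices are finite. We write $A+x$ and $A-x$ for adding and removing an element. Matroid terminology follows [O]. The rank, nullity and closure functions are $r$, $n$ and $\operatorname{cl}$.

A *convex geometry* is a closure operator $\sigma$ such that $\sigma(K+x)\ne\sigma(K+y)$ whenever $K$ is closed and $x,y\notin K$ are distinct. We allow $\sigma(\emptyset)\neq\emptyset$. The lattices of closed sets of convex geometries are exactly the meet-distributive lattices [E]. A point $x\in A$ is *extreme* in $A$ if $x\notin\sigma(A-x)$, and $A$ is *independent* if all its points are extreme. Every set lies in the closure of its extreme points [EJ].

For a matroid with a totally ordered ground set, Las Vergnas [LV] considered the closure operator
$$\sigma(A)=A\cup\{\min C: C\text{ is a circuit and }C-\min C\subseteq A\}.$$
Gillespie [G] proved that it is a convex geometry. Its lattice of closed sets is the *external order* of the ordered matroid.

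### Previous results

The *covering rank* $\kappa(x)$ of a lattice element is its number of lower covers. We call $\kappa$ *matroidal* if it is weakly increasing and
$$\kappa(x\vee y)+\kappa(x\wedge y)\le\kappa(x)+\kappa(y)\quad\text{for all }x,y.$$
A lattice is *supersolvable* [S] if it has a maximal chain that, together with any other chain, generates a distributive sublattice. Gillespie proved the following.

* **(G1)** [G, Theorem 2] A lattice is isomorphic to an external order if and only if it is meet-distributive and supersolvable and $\kappa$ is matroidal.
* **(G2)** [G, Theorem 27] The independent sets of a convex geometry form a matroid if and only if the covering rank of its lattice is matroidal.

The proof of (G1) builds on Armstrong's description of supersolvable antimatroids [Ar]. Adaricheva showed that supersolvable join-semidistributive lattices are meet-distributive (see [Ad]), so join-semidistributivity can replace meet-distributivity in (G1). I know of no stronger characterization.

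Let $\mathrm{Co}(4)$ be the eleven-element lattice of intervals of a four-element chain, including the empty interval. It is Gillespie's example of a meet-distributive lattice with matroidal covering rank that is not an external order [G, Example 28].

### New results

We show that one hypothesis of (G1) is redundant, and that Gillespie's example is the only obstruction.

**Theorem 1.** For a finite lattice $L$, the following are equivalent.

* (a) $L$ is isomorphic to the external order of an ordered matroid.
* (b) $\kappa$ is matroidal and $L$ is supersolvable.
* (c) $\kappa$ is matroidal, $L$ is lower semimodular, and $L$ has no sublattice isomorphic to $\mathrm{Co}(4)$.

No condition in (b) or (c) can be dropped. Among meet-distributive lattices in general, excluding $\mathrm{Co}(4)$ is strictly weaker than supersolvability. Both facts are checked in Section 5.

Part (c) rests on a structure theorem. A *rooting* of a matroid $M$ on $E$ chooses a *root* $\rho(C)\in C$ in every circuit $C$. The set $C-\rho(C)$ is the *stem* of $C$. Put
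$$R(A)=\{\rho(C):C\subseteq A\},\qquad \operatorname{ex}(A)=A\setminus R(A),\qquad \sigma(A)=A\cup\{x:x\in R(A+x)\}.$$
Since $\operatorname{ex}(A)$ contains no circuit, $|R(A)|\ge n(A)$. Call the rooting *convex* if $|R(A)|=n(A)$ for every $A$. By Lemma 5 below, convex rootings correspond exactly to convex geometries with the same independent sets as $M$. We write $L(M)$ for the lattice of $\sigma$-closed sets.

A rooting is *ordered* if $\rho(C)=\min C$ for all $C$, for some total order on $E$. In that case $R(A)$ consists of the elements of $A$ spanned by larger elements of $A$. So the rooting is convex, and $L(M)$ is the external order.

Two circuits form a *twisted pair* if their roots are distinct and both roots lie in both circuits. We define two rooted matroids. Each has ground set $X\sqcup\{e,f\}\sqcup Y$, and each has a twisted pair consisting of $X+e+f$ with root $e$ and $Y+e+f$ with root $f$.

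* $T_4$ is $U_{2,4}$, with $|X|=|Y|=1$. The circuits $X\cup Y+e$ and $X\cup Y+f$ have roots $e$ and $f$, respectively.
* $T_6$ is $M(K_4)$, where $X$, $Y$ and $\{e,f\}$ are the three perfect matchings. Each triangle is rooted at its edge in $\{e,f\}$, and the circuit $X\cup Y$ is rooted arbitrarily.

The four versions of $T_6$ are isomorphic: with $e=12$ and $f=34$, use the vertex permutation $(1\,3\,2\,4)$. Minors of convex rootings are formed by deleting arbitrary elements and contracting extreme ones, as defined in Section 2.

**Theorem 2.** For a matroid $M$ with a convex rooting, the following are equivalent.

* (a) The rooting is ordered.
* (b) There is no twisted pair.
* (c) Neither $T_4$ nor $T_6$ is a minor.
* (d) $L(M)$ has no sublattice isomorphic to $\mathrm{Co}(4)$.

For an ordered rooting, $\operatorname{ex}$ is the greedy choice function used by Fleiner [F]. For uniform matroids, the equivalence of (a) and (b) corresponds to the revealed-preference characterization of responsive choice due to Chambers and Yenmez [CY].

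**Theorem 3.** Every convex rooting of a matroid $M$ is ordered if and only if $M$ is binary and no restriction of $M$ is the cycle matroid of a subdivision of $K_4$.

Thus supersolvability is automatic for these matroids. They include all series-parallel matroids and the dual Fano matroid.

Finally, an ordered matroid is *convex representable* if there are distinct points $v_x$ in a Euclidean space such that $\sigma(A)=\{x:v_x\in\operatorname{conv}\{v_a:a\in A\}\}$ for all $A$. Gillespie asked for a classification [G, Problem 35]. A family of sets is *laminar* if any two members are disjoint or nested.

**Theorem 4.** An ordered matroid $M$ on $E$ is convex representable if and only if there is a laminar family $(F_x)_{x\in E}$ of distinct nonempty subsets of a finite set, containing all its singletons, such that:

1. the incidence vectors of the $F_x$ represent $M$ over $\mathbb R$;
2. $F_y\subsetneq F_x$ implies $x<y$.

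A matroid admits such an order if and only if it is the cycle matroid of a simple outerplanar graph.

## 2. Convex rootings and their minors

**Lemma 5.** For a convex rooting of $M$, the operator $\sigma$ is a convex geometry with extreme-point map $\operatorname{ex}$ and the same independent sets as $M$. Moreover, $\operatorname{ex}(\sigma(A))=\operatorname{ex}(A)$ for all $A$. Every convex geometry with the same independent sets as $M$ arises from a unique convex rooting.

*Proof.* The operator $\sigma$ is extensive and monotone. Let $K=\sigma(A)$, so that $K\subseteq\operatorname{cl}(A)$. The set $R(K)$ contains $R(A)\cup(K\setminus A)$, which has size $n(K)$. These two sets are therefore equal, and $\operatorname{ex}(K)=\operatorname{ex}(A)$.

Suppose $x\in\sigma(K)\setminus K$. Then $x\in\operatorname{cl}(A)$, and counting gives $R(K+x)=R(K)+x$. Intersecting with $A+x$ gives $R(A+x)\subseteq R(A)+x$. Both sides have size $n(A)+1$, so $x\in\sigma(A)$, a contradiction. Thus $\sigma$ is a closure operator.

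If $K$ is closed, $x,y\notin K$, and $\sigma(K+x)=\sigma(K+y)$, then $x\in\operatorname{ex}(K+x)=\operatorname{ex}(K+y)$, so $x=y$. The assertions about extreme points and independent sets follow from the definitions.

Conversely, let $\tau$ be a convex geometry with the same independent sets as $M$, and let $I$ be the set of extreme points of $A$. Then $I$ is independent and $A\subseteq\tau(I)$, so $I$ is a basis of $M|A$. In particular, each circuit has exactly one non-extreme point, which must be its root. With these roots, $R(A)\subseteq A\setminus I$. Equality holds because $|R(A)|\ge n(A)$, so the rooting is convex. For $x\notin A$, we have $x\in\tau(A)$ exactly when $x$ is not extreme in $A+x$. Hence $\tau=\sigma$. ∎

The equality $|R(A)|=n(A)$ is automatic when $n(A)\le1$. So $T_4$, which has two roots, is convex. So is $T_6$: it has three roots, and each five-element subset $A$ has $|R(A)|=2$.

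From now on, a *rooted matroid* means a matroid with a convex rooting. We will often use the fact that the circuits in a set of nullity two have only two distinct roots between them.

The set $B=\operatorname{ex}(E)$ is a basis of $M$, and no circuit has its root in $B$. We use three operations.

**Deletion.** Every restriction of $M$ inherits a convex rooting. If $b\in B$, then $E-b$ is closed, and $L(M\backslash b)$ is the interval of $L(M)$ below $E-b$.

**Contraction.** Let $b\in B$. For each circuit $C'$ of $M/b$, exactly one of $C'$ and $C'+b$ is a circuit of $M$. Call it the *lift* of $C'$, and give $C'$ the root of its lift. A circuit $C$ of $M$ fails to be a lift exactly when $b\in\operatorname{cl}(C)\setminus C$.

We have $R_{M/b}(A)\subseteq R(A+b)$ and $n_{M/b}(A)=n(A+b)$. Hence the new rooting is convex and $R_{M/b}(A)=R(A+b)$. It follows that $A$ is closed in $M/b$ exactly when $A+b$ is closed in $M$. Thus $L(M/b)\cong[\sigma(\{b\}),E]$.

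A *minor* is obtained by a sequence of deletions and such contractions. A twisted pair in a minor lifts to a twisted pair in $M$.

**Deleting a source.** A *source* is an element that is the root of every circuit containing it. Loops and coloops are sources, as is the least element for an ordered rooting. If $s$ is a source and $M\backslash s$ is ordered, then $M$ is ordered: put $s$ first. Since $s$ lies in no stem, $L(M\backslash s)\cong[\sigma(\{s\}),E]$.

Call a rooted matroid *critical* if it is not ordered, it has no source, and $M\backslash b$ and $M/b$ are ordered for every $b\in B$. Induction on $|E|$ with the three operations gives the following.

**Lemma 6.** Every rooted matroid $M$ that is not ordered has a critical minor whose lattice is isomorphic to an interval of $L(M)$.

## 3. The structure of critical rooted matroids

**Proposition 7.** If $M$ is critical, then $M$ has a restriction isomorphic to $T_4$ or $T_6$, and $L(M)$ has a sublattice isomorphic to $\mathrm{Co}(4)$.

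*Proof.* Write $r=r(M)=|B|$. Since $M$ has no source, it has no loops.

Also, $M$ is connected. Indeed, some component is not ordered. Any other component would contain an element $b\in B$, and then $M\backslash b$ would not be ordered.

### Step 1. No element of $B$ is parallel to another element.

Suppose $\{x,b\}$ is a circuit with $b\in B$. Its root is $x$. Let $s$ be a source of the ordered rooted matroid $M\backslash b$, and consider a circuit $C$ containing both $s$ and $b$.

If $C=\{x,b\}$, then $s=x=\rho(C)$. Otherwise $x\notin C$, and $C-b+x$ is a circuit with root $s$. The set $C+x$ has nullity two, so $R(C+x)=\{x,s\}$, and again $\rho(C)=s$. Thus $s$ is a source of $M$, a contradiction.

### Step 2. Some $b\in B$ has $M/b$ connected.

Let $G$ be the bipartite graph joining each $x\notin B$ to the elements of $B$ in its fundamental circuit. A matroid is connected exactly when this graph is connected [K]. The corresponding graph for $M/b$ and $B-b$ is $G-b$.

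By Step 1, every $x\notin B$ has at least two neighbours. In particular $r\ge2$. Fix $b_0\in B$, and choose $b\in B$ at maximum distance from $b_0$. Shortest paths from $b_0$ to the other elements of $B$ avoid $b$, and every $x\notin B$ has a neighbour in $B-b$. So $G-b$ is connected.

### Step 3. If $C,D$ is a twisted pair, then $B\subseteq C\triangle D$ and $|C|=|D|=r+1$.

Let $t\in B$. Since $M\backslash t$ is ordered, $t\in C\cup D$. Since $M/t$ is ordered, one of $C,D$ is not a lift from $M/t$, so it spans $t$ without containing $t$. Thus $t$ lies in exactly one of the two circuits and is spanned by both. As this holds for every $t\in B$, both circuits span $M$.

### Step 4. The rank is $2$ or $3$.

Fix $b$ as in Step 2 and put $N=M/b$. This rooted matroid is ordered, connected and loopless. Fix a source $e$ of $N$. Call a circuit of $M$ *bad* if it contains $e$ and its root is not $e$. Bad circuits exist because $e$ is not a source of $M$.

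Let $C$ be any bad circuit and put $f=\rho(C)$. It is not a lift from $N$, so $b\notin C$. Since $N$ is connected, it has a circuit containing $e$ and $f$. The lift of any such circuit has root $e$, so it forms a twisted pair with $C$. By Step 3, $|C|=r+1$ and the following holds.

> $(*)$ If $D'$ is a circuit of $N$ containing $e$ and $f$, then $|D'|=r$, the set $D=D'+b$ is a circuit of $M$ with root $e$, and $B\subseteq C\triangle D$.

Assume $r\ge3$. No such $D'$ lies inside $C$, since that would give $|C\triangle D|=2$. So $e$ and $f$ lie in different components of $N|C$. The matroid $N|C$ has nullity two. It has no coloops, since $C-x$ spans $M$ for every $x\in C$. Hence $N|C$ is the direct sum of two circuits $C_e\ni e$ and $C_f\ni f$. Each has at least two elements, and
$$r_N(C_e)+r_N(C_f)=r(N).$$

Since $N$ is connected, it has an element outside $\operatorname{cl}_N(C_e)\cup\operatorname{cl}_N(C_f)$. Call such elements *admissible* for $C$, and let $g$ be any one of them. Since $C$ spans $N$, there is a circuit of $N$ through $g$ in $C+g$, and it meets both $C_e$ and $C_f$. So $N|(C+g)$ is connected and has a circuit $D'$ containing $e$ and $f$.

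This circuit omits some $p\in C_e$ and some $q\in C_f$. As $|D'|=r$, we have $D'=C-p-q+g$. Now $(*)$ gives
$$B\subseteq\{b,g,p,q\}.$$

Suppose $r=4$, so that $B=\{b,g,p,q\}$. The circuits $C_e,C_f$ have sizes three and two in some order. The rest of this step is symmetric in them, so take $C_e=\{e,p,h\}$ and $C_f=\{f,q\}$. Every triple in $\{e,f,g,p\}$ is independent in $N$:

* $\{e,f,g\}$ is a proper subset of $D'$;
* $\{e,f,p\}$ contains neither circuit of $N|C$;
* $\{e,p,g\}$ is independent because $g$ is admissible;
* $\{f,g,p\}$ is independent because $\{q,g,p\}=B-b$ is a basis of $N$ and $f$ is parallel to $q$ in $N$.

Since $r(N)=3$, the set $\{e,f,g,p\}$ is a circuit of $N$. It shares $p\in B$ with $C$, contradicting $(*)$. Thus $r\le3$.

### Step 5. Finding $T_4$ or $T_6$.

*Suppose $r=2$.* Write $C=\{e,f,c\}$. By $(*)$, the set $D=\{e,f,b\}$ is a circuit with root $e$, and $B=\{b,c\}$. Note that this shows that every bad circuit contains the element $c$ of $B-b$.

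The elements of $S=C\cup D$ are pairwise non-parallel, and neither $b$ nor $c$ is a root. So $M|S\cong T_4$, with $X=\{b\}$ and $Y=\{c\}$.

*Suppose $r=3$.* Then $C_e=\{e,p\}$ and $C_f=\{f,q\}$. We have
$$C=\{e,f,p,q\}\text{ with root }f,\qquad D=\{e,f,b,g\}\text{ with root }e.$$
Write $\overline{xy}$ for the line $\operatorname{cl}\{x,y\}$ of $M$. The lifts of $C_e$ and $C_f$ are the triangles $\{b,e,p\}$ and $\{b,f,q\}$. The admissible elements are those outside $\overline{be}\cup\overline{bf}$. In particular, the restriction to $S=C\cup D$ is simple.

For $x\in\{p,q\}$, the set $F=\{e,f,g,x\}$ is not a circuit. Indeed, a root in $\{e,x\}$ would make $F,C$ a twisted pair, and a root in $\{f,g\}$ would make $F,D$ a twisted pair. Both symmetric differences have size two, contrary to Step 3.

Therefore $F$ contains a triangle. The triples $\{e,f,g\}$ and $\{e,f,x\}$ are independent, being proper subsets of circuits. The triples $\{e,p,g\}$ and $\{f,q,g\}$ are independent by admissibility. Hence
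$$\{g,f,p\}\ \text{ and }\ \{g,e,q\}\ \text{ are triangles.}\tag{1}$$
We have found four triangles on six points, arranged as in $M(K_4)$. A further triangle would share two points with one of them and force all six points onto a line. So the matroid $M|S$ is $M(K_4)$, with perfect matchings $\{e,f\}$, $X=\{b,g\}$ and $Y=\{p,q\}$.

The triangles $\{b,e,p\}$ and $\{g,e,q\}$ are lifts from $N$, so they have root $e$. The nullity-two sets $C+b$ and $C+g$ therefore satisfy $R(C+b)=R(C+g)=\{e,f\}$. It follows that $\{b,f,q\}$ and $\{g,f,p\}$ have root $f$. Thus $M|S\cong T_6$.

These conclusions hold for every bad circuit $C$ and every $g$ admissible for it.

### Step 6. Every element of $E\setminus S$ is parallel to an element of $S$.

Suppose $z\in E\setminus S$ is not.

If $r=2$, then $\{e,f,z\}$ is a circuit. It avoids $c$, so it is not bad, and its root is $e$. It then forms a twisted pair with $C$. Neither circuit contains $b$, contrary to Step 3.

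Let $r=3$. If $z$ is admissible, apply (1) with $z$ in place of $g$. Both $z$ and $g$ lie on the distinct lines $\overline{fp}$ and $\overline{eq}$, so they are parallel, a contradiction.

Otherwise $z\in\overline{bx}$ for some $x\in\{p,q\}$. The set $C'=C-x+z$ consists of two non-parallel elements on each of $\overline{be}$ and $\overline{bf}$, none lying on both lines. So $C'$ is a circuit. Its root is not $e$, since otherwise $C,C'$ would be a twisted pair avoiding $b$. Thus $C'$ is bad, and $g$ is admissible for it.

By (1) applied to $C'$, the element $z$ forms a triangle with $g$ and some element of $C-x$. Hence $z$ lies on $\overline{fp}$ or $\overline{eq}$. Each of these lines meets $\overline{bx}$ in the parallel class of an element of $C$. This is again a contradiction.

### Step 7. Finding $\mathrm{Co}(4)$.

Every parallel class misses an element of $B$, so the restriction to it is ordered. Call its least element *lowest*. A lowest element is the root of every two-element circuit containing it.

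We can choose $S$ to consist of lowest elements. The element $b$ is lowest by Step 1. The element $e$ is lowest because bad circuits have at least three elements. If $x\in C-e$ is not lowest, let $x'$ be the lowest element of its class. Then $R(C+x')=\{x',\rho(C)\}$ does not contain $e$, so $C-x+x'$ is again bad. Repeating this, we may assume that all elements of $C$ are lowest. When $r=3$, we then choose a lowest admissible $g$.

Arrange the four blocks $X,\{e\},\{f\},Y$ in this order. For an interval $I$ of the four-element chain, let $A_I\subseteq S$ be the union of the corresponding blocks. In $T_4$ and $T_6$, every stem other than $X+f$ and $Y+e$ meets both $X$ and $Y$. Consequently
$$\sigma(A_I)\cap S=A_I.\tag{2}$$
We show that $I\mapsto\sigma(A_I)$ is a lattice embedding of $\mathrm{Co}(4)$. It is injective by (2). It preserves joins because
$$e\in\sigma(X+f),\qquad f\in\sigma(Y+e),\qquad e,f\in\sigma(X\cup Y).$$

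For meets, let $z\in\sigma(A_I)\setminus S$. By Step 6, $z$ is parallel to some $s\in S$, and the circuit $\{s,z\}$ has root $s$. So $s$ is a non-extreme point of $\sigma(A_I)$. By (2) and Lemma 5, $s\in R(A_I)$.

Every $A_I$ other than $C$, $D$ and $S$ is independent, so for these sets $\sigma(A_I)=A_I$. Also, $\sigma(D)\setminus D$ consists of elements parallel to $e$, and $\sigma(C)\setminus C$ consists of elements parallel to $f$. Hence $\sigma(C)\cap\sigma(D)=\{e,f\}$. Every other incomparable pair in the image includes a subset of $S$, and its meet is then given by (2). ∎

## 4. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Clearly (a) implies (b). Since twisted pairs lift from minors, (b) implies (c). By Lemma 6 and Proposition 7, each of (c) and (d) implies (a).

It remains to prove that (a) implies (d). Suppose the rooting is ordered and $L(M)$ contains $\mathrm{Co}(4)$, with bottom $Z$ and atoms $P,U,V,Q$ in their natural order. Any two of these atoms intersect in $Z$, and
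$$U\subseteq\sigma(P\cup V),\qquad V\subseteq\sigma(U\cup Q).$$
Let $x$ be the largest element of $(U\cup V)\setminus Z$. By symmetry, assume $x\in U$. Then $x\notin P\cup V$, so $x$ is the root of a circuit with stem in $P\cup V$. The elements of this stem exceed $x$, so those in $V$ lie in $Z\subseteq P$. The stem is therefore contained in the closed set $P$. This gives $x\in P$, a contradiction. ∎

*Proof of Theorem 3.* A convex rooting of a restriction of $M$ extends to $M$. To see this, add the missing elements one at a time, and make each new element $x$ the root of all new circuits. Passing from $A$ to $A+x$ increases both $|R(A)|$ and $n(A)$ by one if $x\in\operatorname{cl}(A)$, and changes neither otherwise. So for necessity it suffices to construct a convex rooting with a twisted pair on a restriction.

Suppose $M$ is not binary. By Tutte's excluded-minor theorem [O], $(M|S)/T\cong U_{2,4}$ for some $S$ and some independent $T\subseteq S$. Write $S\setminus T=\{e,f,x,y\}$. Then $n(S)=2$, and every circuit in $S$ meets $\{e,f\}$ because $T+x+y$ is independent. Choose circuits $D,C\subseteq S$ with $D\setminus T=\{e,f,x\}$ and $C\setminus T=\{e,f,y\}$. Root $D$ at $e$, root $C$ at $f$, and root every other circuit in $S$ at $e$ or $f$. This rooting is convex and has a twisted pair.

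Suppose $M|S$ is the cycle matroid of a subdivision of $K_4$. Choose one representative edge in each of the six paths, and root the circuits at representatives as in $T_6$. Both $n(A)$ and $R(A)$ depend only on which paths lie entirely in $A$. So this rooting is convex and has a twisted pair.

Conversely, suppose $M$ is binary and has a convex rooting that is not ordered. By Theorem 2, it has $T_6$ as a minor. Let $S$ consist of the elements of this minor together with the contracted elements. The contracted elements form an independent set, so $n(S)=3$. The twisted pair of $T_6$ lifts to a twisted pair $C,D$ inside $S$.

The dual $(M|S)^*$ is binary of rank three and has $M(K_4)$ as a restriction. Its simplification is therefore $M(K_4)$ or the Fano plane.

In the Fano case, the hyperplanes $S\setminus C$ and $S\setminus D$ of the dual meet in a flat of rank one, so $n(C\cup D)=2$. Since $M$ is binary, $C\triangle D$ contains a circuit. Its root differs from $\rho(C)$ and $\rho(D)$, which lie in $C\cap D$. Thus $|R(C\cup D)|\ge3$, a contradiction.

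So the simplification is $M(K_4)$, which is self-dual. Deleting the coloops of $M|S$ leaves a series extension of $M(K_4)$, that is, the cycle matroid of a subdivision of $K_4$. ∎

## 5. Proof of Theorem 1

Write $y\lessdot x$ when $x$ covers $y$. A lattice is *lower semimodular* if $y\lessdot u\vee y$ implies $u\wedge y\lessdot u$.

**Lemma 8.** Suppose $\kappa$ is submodular on $L$. If $L$ is lower semimodular or supersolvable, then $L$ is meet-distributive.

*Proof.* We first prove:

> $(**)$ If $j\ne j'$ are join-irreducible, then every lower cover of $j\vee j'$ lies above $j$ or above $j'$.

If $j<j'$, the unique lower cover of $j'$ lies above $j$. If $j$ and $j'$ are incomparable, choose a lower cover of $j\vee j'$ above each. These are distinct, and there are no others, since $\kappa(j\vee j')\le\kappa(j)+\kappa(j')=2$.

Let $J(x)$ be the set of join-irreducibles $j\le x$. We claim that $|J(x)\setminus J(y)|=1$ whenever $y\lessdot x$. This set is always nonempty.

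Suppose $L$ is lower semimodular and $j,j'$ are distinct elements of $J(x)\setminus J(y)$. Put $u=j\vee j'$. Then $u\vee y=x$, so $u\wedge y\lessdot u$. This contradicts $(**)$.

Suppose instead that $L$ is supersolvable, with distinguished chain $m_0\lessdot\dots\lessdot m_\ell$. Every maximal chain has length $\ell$, since it lies with this chain in a distributive sublattice. Suppose $j,j'$ are distinct elements of $J(m_i)\setminus J(m_{i-1})$, and put $u=j\vee j'$. If $u\wedge m_{i-1}<w\le u$, then $w\vee m_{i-1}=m_i$. Distributivity of the sublattice generated by the $m_k$ and the chain $w\le u$ gives
$$u=u\wedge(w\vee m_{i-1})=w\vee(u\wedge m_{i-1})=w.$$
Thus $u\wedge m_{i-1}\lessdot u$, again contradicting $(**)$. So $L$ has exactly $\ell$ join-irreducibles. Every step of every maximal chain must then add exactly one, which proves the claim.

The sets $J(x)$ are the closed sets of a closure operator $\tau$ whose lattice is isomorphic to $L$. Suppose $K$ is closed and $\tau(K+j)=\tau(K+j')$ for distinct $j,j'\notin K$. A lower cover of this set containing $K$ omits both $j$ and $j'$, contrary to the claim. So $\tau$ is a convex geometry. ∎

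*Proof of Theorem 1.* By (G1), (a) implies (b). By Lemma 8 and (G1), (b) implies (a). Meet-distributive lattices are lower semimodular, so (G1) and Theorem 2 show that (a) implies (c).

Assume (c). By Lemma 8, $L$ is the lattice of a convex geometry. By (G2) and Lemma 5, $L\cong L(M)$ for a rooted matroid $M$. The rooting is ordered by Theorem 2, so (a) holds. ∎

**No hypothesis can be dropped.** The four-element Boolean lattice with a new top satisfies every condition in (b) and (c) except monotonicity of $\kappa$. With a new bottom instead, it fails only submodularity. The lattice $\mathrm{Co}(4)$ fails only supersolvability in (b), and only the sublattice condition in (c). The pentagon fails only lower semimodularity in (c).

**Excluding $\mathrm{Co}(4)$ is strictly weaker than supersolvability.** In any convex geometry, each minimal non-independent set has a unique non-extreme point, its root. By [G, Proposition 30 and Theorem 31], the lattice is supersolvable exactly when some total order makes every root least in its set. In that case the argument for (a)⇒(d) in Theorem 2 excludes $\mathrm{Co}(4)$.

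The converse fails. Consider the subsets of $\{1,\dots,5\}$ closed under the rules
$$1\to3,\qquad 4\to3,\qquad \{2,4\}\to1,\qquad \{3,5\}\to2.$$
Every proper closed set extends to a closed set by one element, so this is a convex geometry [EJ]. The sets $\{1,3\}$, $\{1,2,4\}$ and $\{2,3,5\}$ have roots $3$, $1$ and $2$. Supersolvability would therefore require a cyclic order $3\prec1\prec2\prec3$.

However, the join of two closed sets is obtained from their union using only the last two rules. Their conclusions precede their premises in the usual order, so the same largest-element argument excludes $\mathrm{Co}(4)$.

## 6. Proof of Theorem 4

**Necessity.** Let the points $v_x$ represent $\sigma$. For $x\notin A$, the set $A$ is minimal with $v_x\in\operatorname{conv}\{v_a:a\in A\}$ exactly when $A+x$ is a circuit with root $x$. In that case the points $v_a$ are affinely independent, and the convex coefficients are unique and positive.

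Let $B=\operatorname{ex}(E)$. Put $F_b=\{b\}$ for $b\in B$. For $x\notin B$, let $F_x\subseteq B$ be such that $F_x+x$ is the fundamental circuit of $x$; its root is $x$.

Consider the polytope of coefficient vectors in $\mathbb R^B$ that express $v_x$ as a convex combination of the points $v_b$. If $x\in B$, it is a single unit vector, since $x$ is extreme. If $x\notin B$, each vertex has minimal support, which must be $F_x$, so there is only one vertex. In both cases the polytope is a single vector $w_x$, with support $F_x$.

By this uniqueness, the positive convex relation on each circuit $C$ carries over to
$$w_{\rho(C)}=\sum_{y\in C-\rho(C)}\alpha_yw_y,\qquad \alpha_y>0.\tag{3}$$
So circuits of $M$ index linearly dependent vectors. Applying (3) to fundamental circuits shows that the vectors indexed by any basis of $M$ span all the $w_x$. They therefore span $\mathbb R^B$ and are linearly independent. Thus the $w_x$ represent $M$.

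Let $x<y$ lie outside $B$, and suppose $b\in F_x\cap F_y$. For $c\in F_y$, put $t_c=w_x(c)/w_y(c)$. There is a relation
$$w_x=t_bw_y+\sum_{c\in B-b}\lambda_cw_c.$$
Since $B-b+x+y$ has nullity one, the support of this relation is a circuit. It contains $x$ and $y$, and its least element is outside $B$, so its root is $x$. By (3), all $\lambda_c\ge0$.

Hence $F_y\subseteq F_x$, and $t_c\ge t_b$ for every $c\in F_y$. Any element of $F_y$ can now serve as $b$, so all the $t_c$ are equal. Thus $w_y$ is proportional to the restriction of $w_x$ to $F_y$. Since $v_x\ne v_y$, the inclusion $F_y\subseteq F_x$ is strict.

Also, for $x\notin B$, we have $|F_x|\ge2$ because the points are distinct, and $x<b$ for every $b\in F_x$. So the $F_x$ form a laminar family of distinct sets that satisfies condition 2.

For each $b\in B$, divide coordinate $b$ by $w_x(b)$, where $F_x$ is the maximal member containing $b$. Every $w_y$ becomes a positive multiple of the incidence vector of $F_y$. This proves condition 1.

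**Sufficiency.** Let $C$ be a circuit. Suppose each $F_x$ with $x\in C$ has a point lying in no $F_y\subsetneq F_x$ with $y\in C$. These points give a triangular submatrix of the incidence matrix with ones on the diagonal, contradicting dependence.

So some $F_x$ is covered by smaller members indexed by $C$, and the maximal ones among them partition it. By minimality,
$$C=\{x,y_1,\dots,y_k\},\qquad F_x=F_{y_1}\sqcup\dots\sqcup F_{y_k},\qquad k\ge2.$$
Condition 2 gives $x=\min C$.

Put $v_x=\mathbf 1_{F_x}/|F_x|$. These points are distinct, and for every circuit the root point lies in the convex hull of the stem points.

Conversely, let $x\notin A$, with $A$ minimal such that $v_x\in\operatorname{conv}\{v_a:a\in A\}$. Then $A+x$ is a circuit of $M$ and $|A|\ge2$. In the linear dependence on this circuit, the coefficient of $x$ has the opposite sign to all the others. The description of circuits above gives $x=\min(A+x)$. So the points represent $\sigma$.

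**Outerplanarity.** Any laminar family of distinct sets can be ordered to satisfy condition 2. Its underlying set can be numbered $1,\dots,m$ so that all members are intervals. The injective linear map $\mathbf e_k\mapsto\mathbf e_k-\mathbf e_{k-1}$ sends the incidence vector of $\{i+1,\dots,j\}$ to that of the oriented edge $ij$ on the vertices $0,\dots,m$. With these vertices placed in order on a circle, laminarity says exactly that no two edges cross. The graph is therefore simple and outerplanar.

Conversely, each block of a simple outerplanar graph that has an edge is either a single edge or a cycle with noncrossing chords. So its matroid arises in this way. Direct sums correspond to disjoint unions of laminar families. ∎

## References

[Ad] K. Adaricheva, *Optimum basis of finite convex geometry*, arXiv:1205.3236.

[Ar] D. Armstrong, *The sorting order on a Coxeter group*, J. Combin. Theory Ser. A 116 (2009), 1285–1305.

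[CY] C. P. Chambers and M. B. Yenmez, *A simple characterization of responsive choice*, Games Econom. Behav. 111 (2018), 217–221.

[E] P. H. Edelman, *Meet-distributive lattices and the anti-exchange closure*, Algebra Universalis 10 (1980), 290–299.

[EJ] P. H. Edelman and R. E. Jamison, *The theory of convex geometries*, Geom. Dedicata 19 (1985), 247–270.

[F] T. Fleiner, *A fixed-point approach to stable matchings and some applications*, Math. Oper. Res. 28 (2003), 103–126.

[G] B. R. Gillespie, *Convexity in ordered matroids and the generalized external order*, Electron. J. Combin. 27(3) (2020), P3.41; arXiv:1712.04080. Numbering follows the version dated 21 August 2020.

[K] S. Krogdahl, *The dependence graph for bases in matroids*, Discrete Math. 19 (1977), 47–59.

[LV] M. Las Vergnas, *Active orders for matroid bases*, European J. Combin. 22 (2001), 709–721.

[O] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

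[S] R. P. Stanley, *Supersolvable lattices*, Algebra Universalis 2 (1972), 197–217.
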